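\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\bW}{\mathbf W}
\newcommand{\bM}{\mathbf M}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\core}{core}

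\title{Orlov and Viterbo functors via doubled stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Sylvan on partially wrapped Fukaya categories. The first says that the Orlov functor of a swappable stop is spherical, with geometric twist and cotwist. The second says that Viterbo transfer to a Liouville subdomain is a homological epimorphism. As in the original statements, we assume stop removal rather than a Weinstein structure.

Both theorems are deduced from a pair of adjunctions attached to two parallel copies of a stop. These adjunctions come from stop removal and one explicit wrapping. We use no gluing formula and introduce no new moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give short proofs of the two main theorems of Sylvan's paper \cite{Syl}, each of which concerns a functor between wrapped Fukaya categories.

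The \emph{Orlov functor} carries the category of a stop into that of the ambient manifold, by multiplying Lagrangians with a small arc around the stop. The \emph{Viterbo transfer map} carries the category of a Liouville manifold to that of a subdomain, and is defined by comparing two Orlov functors. Both theorems assume that certain Liouville manifolds \emph{satisfy stop removal}. This means that forgetting a stop with such a fiber amounts to dividing by the image of its Orlov functor (Definition \ref{def:SR}), and it holds for all Weinstein manifolds \cite{GPS2}. Throughout, Fukaya categories are replaced by their categories of perfect modules.

The two proofs have a common source. When a stop is replaced by two parallel copies, each copy blocks the wrapping of Lagrangians near the other. It follows from stop removal that the two functors which forget one copy are the left and right adjoints of a single inclusion (Proposition \ref{prop:double}).

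\subsection{The Orlov functor}
Sphericality of the Orlov functor was first established for Landau--Ginzburg models, in unpublished work of Abouzaid and Ganatra. Sylvan isolated the following geometric reason for it.

\begin{defn}
Let $\sigma$ be a stop of a Liouville sector $M$, and let $\sigma^\pm$ be its small Reeb pushoffs. A \emph{swap} of $\sigma$ is an isotopy $\phi$ of Liouville hypersurfaces that starts at $\sigma^+$, ends at $\sigma^-$, and never meets $\sigma$ or the other stops of $M$. If a swap exists, $\sigma$ is called \emph{swappable}.
\end{defn}

The short Reeb isotopy closes $\phi$ up to a loop of stops. Transport around this loop is the \emph{wrap-once} autoequivalence $\bW_\phi$ of $\W(M)$. The monodromy of the loop on the fiber $\bar F$ of $\sigma$ gives an autoequivalence $\bM_\phi$ of $\W(\bar F)$. Precise definitions are in Section \ref{sec:transport}; see in particular Remark \ref{rmk:convention} for the convention on $\bM_\phi$.

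\begin{thm}[{\cite[Theorem 1.3]{Syl}}]\label{thm:A}
Let $\phi$ be a swap of a stop $\sigma$ whose fiber satisfies stop removal. Then the Orlov functor $\imath_\sigma\colon\W(\bar F)\to\W(M)$ is spherical, and its dual twist $\bW'$ and dual cotwist $\bM'$ satisfy
\[
\bW_\phi\cong\bW',\qquad \bM_\phi\cong\bM'[-2].
\]
Consequently neither $\bW_\phi$ nor $\bM_\phi$ depends on the swap.
\end{thm}

The idea of doubling $\sigma$ and moving one copy along $\phi$ is Sylvan's. He computes the category of the doubled stop by gluing formulas involving $A_n$ sectors, develops a theory of spherical swaps, and applies a theorem of Halpern-Leistner and Shipman \cite{HLS}. We use Proposition \ref{prop:double} at the two ends of the swap. This produces both adjoints of $\imath_\sigma$, after which each of the four twists is computed in one line. The computation is a form of the passage from $4$-periodic decompositions, or spherical pairs, to spherical functors \cite{HLS,KS}. For cotangent bundles, Kuo and Li \cite{KL} have proved a sheaf-theoretic version of the theorem, also by doubling.

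\subsection{The Viterbo map}
For a Weinstein cobordism, Ganatra, Pardon, and Shende \cite{GPS2} showed that Viterbo transfer is a localization. Sylvan's second theorem makes no assumption on the cobordism. Recall that a functor $\V$ is a \emph{homological epimorphism} if the restriction $\V^*$ on module categories is fully faithful, or equivalently if its left adjoint $\V_!$ is a localization.

\begin{thm}[{\cite[Theorem 1.8]{Syl}}]\label{thm:B}
Let $M^\inn$ be a Liouville subdomain of $\bar M$, with completion $\bar M^\inn$. If $\bar M$ and $\bar M^\inn$ satisfy stop removal, then the Viterbo transfer map $\V\colon\W(\bar M)\to\W(\bar M^\inn)$ is a homological epimorphism. In particular, its image split-generates.
\end{thm}

Here too the geometry is Sylvan's. One places four stops in $\bar M\times\C$, alternately large and small, and observes that forgetting a large one leaves two parallel small ones. The hardest step in \cite{Syl} is to recognize the counit $\V_!\V^*\to\Id$ in this picture. It uses a further glued sector and a comparison with the Abouzaid--Seidel restriction functor. We show that the step can be omitted: the picture shows that $\V_!\V^*$ is an equivalence, and this alone forces the counit to be invertible. For the microlocal counterpart of $\V^*$ in the Weinstein setting, see \cite{NS,LNS}.

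\subsection{Outline of the paper}
Section \ref{sec:stops} lists the foundational facts we take from \cite{GPS1,GPS2} and proves three geometric lemmas. The first treats isotopies of stops by a formal argument, which replaces the continuation functors of \cite{Syl}. The other two are a special case of the theory of forward stopped inclusions \cite{GPS2}, proved directly. Section \ref{sec:doubling} establishes the adjunctions for a doubled stop and deduces Theorem \ref{thm:B}. Section \ref{sec:spherical} proves Theorem \ref{thm:A}.

\section{Stops and wrapping}\label{sec:stops}

\subsection{Floer theory with stops}
We work over a field with the categories $\W(M,\f)$ of \cite{GPS1,GPS2}, one of the two equivalent models used in \cite{Syl}. Here $M$ is a Liouville sector and $\f$ is a closed subset of the interior of $\partial_\infty M$. We write $\W(\f)$ when $M$ is understood, and $\cC(x,y)$ for the morphism complexes of a category $\cC$. Adjunctions and triangles of functors are meant in the $A_\infty$ (equivalently, stable $\infty$-categorical) sense. Gradings and other brane data are carried along isotopies.

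Our stops are finite disjoint unions of Liouville hypersurfaces $P$, which need not be connected. The \emph{fiber} $\bar F$ of $P$ is its completion. A \emph{box} is a region $Q\times[t_0,t_1]\subset\partial_\infty M$, where $(Q,\lambda)$ is a Liouville domain and the contact structure is given by $\lambda+dt$. Every $P$ lies in the interior of a box as a slice $P\times\{t\}$, with $Q$ a \emph{slight enlargement} of $P$, meaning $P$ together with a short piece of its cylindrical end.

With its corners rounded, such a box is the boundary at infinity of a subsector $N\subset M$ deformation equivalent to $\bar F\times\C_{\mathrm{Re}\ge0}$. The closure $M\setminus N$ of the complement is again a sector \cite[\S2]{GPS1}. We call $N$ a \emph{collar} of $P$, and also of any Liouville hypersurface isotopic to $P$ within the interior of $\partial_\infty N$. Collars may be taken arbitrarily close to infinity, so disjoint boxes have disjoint collars.

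We use the following facts.
\begin{enumerate}[(W1)]
\item The cohomology of morphisms from $L$ to $K$ is $\varinjlim HF^\bullet(L^w,K)$, the limit running over positive isotopies $L\leadsto L^w$ that avoid $\f$. A positive isotopy $(L_s)_{s\ge0}$ is cofinal if some contact form on $(\partial_\infty M)^\circ\setminus\f$ takes the value $1$ on the velocity of $\partial_\infty L_s$ for all $s$. One may instead wrap $K$ negatively. See \cite[Lemmas 3.29 and 3.37]{GPS1} and \cite[\S2]{GPS2}.
\item An inclusion of sectors $M\to M'$ with $\f'\cap(\partial_\infty M)^\circ\subset\f$ induces a functor $\W(M,\f)\to\W(M',\f')$, compatibly with composition. It is the identity on Floer groups before wrapping. Trivial inclusions induce equivalences. See \cite[\S3.6]{GPS1} and \cite[\S1.1]{GPS2}.
\item If $N$ is a collar of $P$ disjoint from $\g$, then $\W(M\setminus N,\g)\to\W(M,\g\cup P)$ is an equivalence \cite[\S1.1]{GPS2}. This lets us pass freely between sectors and Liouville manifolds with stops.
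\item Let $\Sigma\bar F=\bar F\times T^*[0,1]$. Multiplication with a cotangent fiber gives a fully faithful functor $\Sigma_*\colon\W(\bar F)\to\W(\Sigma\bar F)$ \cite[Theorem 1.5]{GPS2}, which we fix once for each $\bar F$. The category $\W(\bar F\times\C_{\mathrm{Re}\ge0})$ is zero \cite{GPS2}.
\end{enumerate}

\subsection{Orlov functors and stop removal}
The region between two nested collars of $P$ gives an embedding $c\colon\Sigma\bar F\to M$ that avoids $P$. The \emph{Orlov functor} is
\[
\imath_P=c_*\Sigma_*\colon\W(\bar F)\to\W(\g\cup P).
\]
It factors through $\W(N,P)$ for any collar $N$ containing the image of $c$, and $\W(\bar F)\to\W(N,P)$ is fully faithful by (W2)--(W4). It commutes with forgetting components of $\g$.

\begin{defn}[\cite{Syl}]\label{def:SR}
A Liouville manifold $\bar F$ \emph{satisfies stop removal} if the following holds for every stop $\g\sqcup P$ in which $P$ has fiber $\bar F$. Let $\cD\subset\cC=\W(\g\cup P)$ be the full subcategory on the image of $\imath_P$. Then the forgetful functor $q\colon\cC\to\cC'=\W(\g)$ induces a fully faithful functor $\cC/\cD\to\cC'$.
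\end{defn}

In this situation, the bar formula for morphisms in a quotient \cite{Dr,LO} is an exact triangle of bimodules
\begin{equation}\label{eq:bar}
\cC(-,y)\otimes_{\cD}\cC(x,-)\longrightarrow\cC(x,y)\longrightarrow\cC'(qx,qy).
\end{equation}
We record two standard consequences.
\begin{enumerate}[(S1)]
\item The kernel of $q$ is split-generated by $\cD$. If $\imath_P$ is fully faithful, the kernel is its essential image.
\item If $\cC(x,\cD)\simeq0$ or $\cC(\cD,y)\simeq0$, then $q$ is a quasi-isomorphism on $\cC(x,y)$.
\end{enumerate}
Applying (S1) to one of the two stops of $\Sigma\bar F$, and using (W4), shows that $\Sigma_*$ is an equivalence. From now on, every stop that we forget has a fiber satisfying stop removal.

\subsection{Moving a stop}\label{sec:transport}
Let $(P_s)_{s\in[0,1]}$ be an isotopy of Liouville hypersurfaces in the complement of $\g$. Over a short interval $[s_0,s_1]$ the $P_s$ have a common collar $N$, and (W3) gives equivalences
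\[
\W(M,\g\cup P_{s_0})\xleftarrow{\ \sim\ }\W(M\setminus N,\g)\xrightarrow{\ \sim\ }\W(M,\g\cup P_{s_1}).
\]
Composing these defines the \emph{transport} $T\colon\W(\g\cup P_0)\to\W(\g\cup P_1)$. Passing to smaller collars and shorter intervals shows that $T$ is independent of the choices.

Suppose that $P_0$ and $P_1$ both have fiber $\bar F$, and that $\bar F$ satisfies stop removal. Moser's lemma gives Liouville isomorphisms $\psi_s\colon\bar F\to\bar F_s$ onto the fibers of the $P_s$. Their products with the identity, made conical at infinity, form a family of trivial inclusions $\Sigma\psi_s\colon\Sigma\bar F\to\Sigma\bar F_s$ starting at the identity. The \emph{monodromy} $\psi=\psi_1$ acts on $\W(\bar F)$ by the autoequivalence $\psi_*$ determined by
\begin{equation}\label{eq:psi}
\Sigma_*\psi_*\cong(\Sigma\psi)_*\Sigma_*.
\end{equation}
For an isotopy that translates the $t$ coordinate of a box, $\psi_*=\Id$. For the loop defined by a swap $\phi$, we put $\bW_\phi=T$ and $\bM_\phi=\psi_*$.

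\begin{rmk}\label{rmk:convention}
One can also let $\psi$ act by pushing forward Lagrangians and Floer data in $\bar F$. The agreement of that action with \eqref{eq:psi} is the naturality of stabilization. It is taken as a foundational fact in \cite{Syl}, at the start of the proof of Lemma 2.15, and we do not prove it here; see \cite{GHHPS} for comments on statements of this kind. Our arguments use only \eqref{eq:psi}, so the point affects nothing but the reading of the symbol $\bM_\phi$.
\end{rmk}

\begin{lemma}\label{lem:transport}
Transport commutes with forgetting components of the stop, and with the Orlov functors of the components of $\g$. For the moving component, $T\imath_{P_0}\cong\imath_{P_1}\psi_*$.
\end{lemma}
\begin{proof}
The first sentence follows from (W2), since the collars defining $T$ can be chosen to miss fixed collars of the components of $\g$.

For the second, choose the embeddings $c_s\colon\Sigma\bar F_s\to M$ smoothly in $s$, and put $e_s=c_s\circ\Sigma\psi_s$. By \eqref{eq:psi}, it suffices to show that transport takes $(e_0)_*$ to $(e_1)_*$. We may check this on a short interval $[s_0,s_1]$. There the $P_s$ have common collars $N'\subset N$ such that the image of every $e_s$ lies in the interior of $N\setminus N'$. Transport can be computed through $M\setminus N'$, so we must show that $e_{s_0}$ and $e_{s_1}$ induce isomorphic functors to $\W(M\setminus N',\g)$.

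The isotopy $e_s$ is generated by a Hamiltonian that is linear at infinity. Extending this Hamiltonian with a cutoff gives an automorphism $h$ of $M\setminus N'$, supported in $N\setminus N'$, with $he_{s_0}=e_{s_1}$. Now $h$ is the identity on $M\setminus N$, and $\W(M\setminus N,\g)\to\W(M\setminus N',\g)$ is an equivalence by (W3). Hence $h_*\cong\Id$.
\end{proof}

The same argument with $P_s$ constant shows that $\imath_P$ is unchanged when the collars are shrunk. We will always take them as small as is convenient.

\subsection{Traps}

\begin{defn}
A box $B=Q\times[t_0,t_1]$ is a \emph{forward trap} for a stop $\f$ if $\f\cap B^\circ$ is compact and
\[
\core(Q)\times\{t_1\}\ \subset\ \f\cap\partial B\ \subset\ Q\times\{t_1\}.
\]
It is a \emph{backward trap} if the same holds with $t_0$ in place of $t_1$.
\end{defn}

\begin{lemma}\label{lem:trap}
Let $B$ be a forward trap for $\f$, and let $L$ be a Lagrangian of $\W(\f)$ with $\partial_\infty L\subset B^\circ$. Then $L$ has a wrapping that satisfies the cofinality criterion of \textup{(W1)} and is supported in the cone over $B^\circ$, as close to infinity as we like.

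In particular, if $K\cap L=\emptyset$ and $\partial_\infty K\cap B=\emptyset$, then $\W(\f)(L,K)\simeq0$. For a backward trap the conclusion is $\W(\f)(K,L)\simeq0$.
\end{lemma}
\begin{proof}
Choose a smooth function $H\ge0$ on $B$ that equals $t_1-t$ near $\partial B$ and whose zero set in $B^\circ$ is $\f\cap B^\circ$. Its contact vector field with respect to $\lambda+dt$ vanishes on $\f\cap B^\circ$, because $H$ and $dH$ do. Near $\partial B$ this vector field is
\[
(t_1-t)\,\partial_t-Z,
\]
where $Z$ is the Liouville field of $Q$. It points inward along the bottom and the side of $B$ and is tangent to the top. Its flow therefore moves $\partial_\infty L$ by a positive isotopy $\Lambda_s$ in $B^\circ\setminus\f$, defined for all $s\ge0$.

Take $\delta>0$ so small that the region $\{t\ge t_1-\delta\}$ misses $\partial_\infty L$ and $H=t_1-t$ on it. Writing $\zeta^u$ for the flow of $Z$, we see that every $\Lambda_s$ lies in
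\[
E=\bigl(Q\times[t_0,t_1-\delta]\bigr)\ \cup\ \bigl\{(\zeta^{-u}x,\ t_1-\delta e^{-u}):x\in Q,\ u\ge0\bigr\}.
\]
The closure of $E$ adds only $\core(Q)\times\{t_1\}$, which lies in $\f$. So $E\setminus\f$ is closed in the complement of $\f$, and $H$ is positive on it. Hence $(\lambda+dt)/H$ extends from $E\setminus\f$ to a contact form on the complement of $\f$. This form takes the value $1$ on the velocity of $\Lambda_s$.

Cutting off the corresponding linear Hamiltonian realizes $\Lambda_s$ by an isotopy of $L$ with the required support. If this support is close enough to infinity, $L$ stays disjoint from $K$, and the vanishing follows from (W1). The backward case follows by reversing the signs of $\lambda$ and $t$.
\end{proof}

Call a hypersurface $P$ of the stop $\f$ \emph{trapped} if it lies in the interior of a forward or backward trap $Q\times[t_0,t_1]$ as a slice $P\times\{t\}$, where $Q$ is a slight enlargement of $P$ and $Q\times\{t\}$ meets $\f$ only in $P$.

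\begin{lemma}\label{lem:ff}
If $P$ is trapped and its fiber satisfies stop removal, then $\imath_P$ is fully faithful.
\end{lemma}
\begin{proof}
By symmetry we may assume that the trap is forward, and we place $P$ at $t=0$. Choose $\varepsilon>0$ small and add the hypersurface $P'=P\times\{\varepsilon\}$ to the stop. Let $N$ be a collar of $P$ that misses the rest of $\f$, contains $Q\times[-\varepsilon,\varepsilon]$ at infinity, and has its top face at height $\varepsilon$. Define $\imath_P$ and $\imath_{P'}$ using disjoint smaller collars, which lie over the interiors of $Q\times[-\varepsilon/2,\varepsilon/2]$ and $Q\times[\varepsilon/2,t_1]$ respectively.

The box $Q\times[-\varepsilon,\varepsilon]$ is a forward trap for $\f\cup P'$. For a Lagrangian in the image of $\imath_P$, the wrapping of Lemma \ref{lem:trap} stays in $N$. It is also cofinal in $(N,P)$, since the contact form in the criterion restricts to $(\partial_\infty N)^\circ\setminus P$. So morphisms between such Lagrangians are the same in $\W(N,P)$ and in $\W(\f\cup P')$. Thus $\imath_P$ is fully faithful as a functor to $\W(\f\cup P')$.

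The box $Q\times[\varepsilon/2,t_1]$ is also a forward trap for $\f\cup P'$. By Lemma \ref{lem:trap} there are no morphisms from the image of $\imath_{P'}$ to the image of $\imath_P$. By (S2), $\imath_P$ remains fully faithful when $P'$ is forgotten.
\end{proof}

\subsection{Viterbo transfer}\label{sec:viterbo}
We recall the definition from \cite{Syl,GPS2}. Write $Y=M^\inn$, and let $X\subset\bar M$ be a Liouville domain that completes to $\bar M$ and contains $Y$ in its interior. Fix slight enlargements $X'$ and $Y'$, with $Y'\subset X$. The boundary at infinity of $\bar M\times\C$ contains $\bar M\times S^1$. Taking a circle of suitable radius, we write this as $\bar M\times\R/4\Z$ with contact form $\lambda+dt$. Consider the stops
\[
\sigma_0=X\times\{2\},\qquad\sigma_1=Y\times\{0\}.
\]

The Orlov functor $\imath_{\sigma_1}\colon\W(\bar M^\inn)\to\W(\sigma_0\cup\sigma_1)$ is fully faithful, since $\sigma_1$ is trapped by $Y'\times[-\frac12,2]$. Forgetting $\sigma_1$ leaves $\W(\bar M\times\C_{\mathrm{Re}\ge0})=0$, so $\imath_{\sigma_1}$ is an equivalence by (S1). Up to a shift, which will play no role, the Viterbo transfer map is
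\[
\V=\imath_{\sigma_1}^{-1}\,\imath_{\sigma_0}\colon\W(\bar M)\to\W(\bar M^\inn).
\]

\section{Doubled stops and subdomains}\label{sec:doubling}

\subsection{An algebraic preliminary}
The next lemma is well known; compare \cite[Lemma A1.1.1]{Jo} and \cite[Tag 02DL]{Ker}.

\begin{lemma}\label{lem:comonad}
Let $L$ be left adjoint to $R$. If $G=LR$ is an equivalence, then the counit $\epsilon\colon G\to\Id$ is invertible, so $R$ is fully faithful.
\end{lemma}
\begin{proof}
Invertibility can be checked on each object $x$ in the homotopy category. The unit gives a map $\delta\colon Gx\to G^2x$ with $G(\epsilon_x)\delta=\epsilon_{Gx}\delta=\mathrm{id}$. Since $G$ is fully faithful, $\delta=G(u)$ for some $u\colon x\to Gx$, and the first identity gives $\epsilon_xu=\mathrm{id}$. By naturality of $\epsilon$, the second gives $u\epsilon_x=\epsilon_{Gx}G(u)=\mathrm{id}$.
\end{proof}

\subsection{Doubled stops}
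Let $Q\times[t_0,t_1]$ be a box disjoint from a stop $\g$, where $Q$ is a slight enlargement of a domain $P$ whose completion $\bar F$ satisfies stop removal. Let $P^\pm=P\times\{t_\pm\}$ with $t_0<t_-<t_+<t_1$, and let $N$ be a common collar of $P^\pm$ lying over the interior of the box. Put
\[
\cA=\W(\bar F),\qquad\cB=\W(M\setminus N,\g),\qquad\cC=\W(M,\g\cup P^-\cup P^+).
\]
By (W3) we identify $\cB$ with both $\W(\g\cup P^-)$ and $\W(\g\cup P^+)$; the resulting identification between these two is transport along the box. We then have
\begin{itemize}
\item the pushforward $i\colon\cB\to\cC$,
\item the functors $q_\pm\colon\cC\to\cB$ that keep $P^\pm$ and forget the other copy, and
\item the Orlov functors $j_\pm\colon\cA\to\cC$ of $P^\pm$.
\end{itemize}
By construction $q_\pm i\cong\Id$ and $q_\pm j_\mp\cong0$. By Lemma \ref{lem:transport}, the functors $q_-j_-$ and $q_+j_+$ are isomorphic, and we denote both by $\imath$.

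\begin{prop}\label{prop:double}
The functors $j_\pm$ are fully faithful, and there are adjunctions
\[
q_+\dashv i\dashv q_-,\qquad j_-\dashv j_-^R,\qquad j_+^L\dashv j_+.
\]
Their counits and units form exact triangles
\[
j_-j_-^R\to\Id\to iq_+,\qquad iq_-\to\Id\to j_+j_+^L.
\]
Moreover, $j_+^Lj_-\cong[1]$.
\end{prop}
\begin{proof}
Take a box slightly smaller than $\partial_\infty N$. Its part below height $t_+$ is a forward trap containing $P^-$, and its part above height $t_-$ is a backward trap containing $P^+$. So the $j_\pm$ are fully faithful by Lemma \ref{lem:ff}, and Lemma \ref{lem:trap} gives
\begin{equation}\label{eq:orth}
\cC(j_-a,ib)\simeq0\simeq\cC(ib,j_+a)\qquad(a\in\cA,\ b\in\cB).
\end{equation}

By (S2) and the second vanishing, $q_-$ induces a quasi-isomorphism $\cC(ib,x)\to\cB(b,q_-x)$ for all $x\in\cC$. Thus $i\dashv q_-$, with invertible unit. The cone of the counit $iq_-x\to x$ is therefore killed by $q_-$, so it lies in the image of $j_+$ by (S1). Since $iq_-x$ is left orthogonal to that image, the map from $x$ to the cone is universal among maps from $x$ to the image of $j_+$. This gives $j_+^L$ and the second triangle. The dual argument gives $q_+\dashv i$, the adjoint $j_-^R$, and the first triangle.

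It remains to identify $\mu=j_+^Lj_-$. The second triangle, evaluated on $j_-$, reads
\begin{equation}\label{eq:mu}
i\imath\to j_-\to j_+\mu.
\end{equation}
Applying $q_+$ gives $\imath\mu\cong\imath[1]$. So $\mu\cong[1]$ whenever $\imath$ is fully faithful.

In general, add the hypersurface $P\times\{t_1\}$ to $\g$. This makes $\imath$ fully faithful by Lemma \ref{lem:ff}, so for the larger stop \eqref{eq:mu} holds with $\mu=[1]$. Forgetting the added hypersurface yields a triangle $i\imath\to j_-\to j_+[1]$ for the original stop. Now apply $j_+^L$, which kills the image of $i$ by \eqref{eq:orth}.
\end{proof}

\subsection{Four stops}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Keep the notation of Section \ref{sec:viterbo}, and write $\cA=\W(\bar M)$ and $\cB=\W(\bar M^\inn)$. In $\bar M\times\C$ consider the stops
\[
P_0=X\times\{0\},\qquad P_1=Y\times\{1\},\qquad P_2=X\times\{2\},\qquad P_3=Y\times\{3\},
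\]
with Orlov functors $j_0,\dots,j_3$. For $I\subset\{0,1,2,3\}$, let $\cC_I$ be the category with stops $P_n$, $n\in I$, and put $\cC=\cC_{0123}$. In this proof $\approx$ denotes quasi-isomorphism of bimodules up to an overall shift. We compute the bimodule $\cC_{013}(j_1b,j_3b')$ in two ways.

First, $P_1$ and $P_3$ are parallel slices of the box $Y'\times[\frac12,\frac72]$, which misses $P_0$. Proposition \ref{prop:double} gives
\begin{equation}\label{eq:first}
\cC_{013}(j_1b,j_3b')\simeq\cB(j_3^Lj_1b,b')\approx\cB(b,b').
\end{equation}

Second, we obtain $\cC_{013}$ from $\cC$ by forgetting $P_2$. As long as $P_2$ is present, $Y'\times[\frac12,2]$ is a forward trap containing $P_1$, and $Y'\times[2,\frac72]$ is a backward trap containing $P_3$. By Lemma \ref{lem:trap}, there are then no morphisms from the image of $j_1$ to those of $j_0$ and $j_3$, and none from the image of $j_0$ to that of $j_3$. So (S2) allows us to forget two stops, one after the other, and obtain
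\begin{align*}
\cC(j_1b,j_2a)&\simeq\cC_{12}(j_1b,j_2a)\approx\cB(b,\V a),\\
\cC(j_2a,j_3b')&\simeq\cC_{23}(j_2a,j_3b')\approx\cB(\V a,b').
\end{align*}
In the last step of each line we rotate the small stop to $\sigma_1$ without crossing $P_2=\sigma_0$, and use Lemma \ref{lem:transport} and the definition of $\V$.

The functor $j_2\colon\cA\to\cC$ is fully faithful, because $P_2$ is trapped by $X'\times[\frac32,4]$. Hence the tensor product in the triangle \eqref{eq:bar} for $P_2$ may be taken over $\cA$. The middle term $\cC(j_1b,j_3b')$ of that triangle vanishes, so
\begin{equation}\label{eq:second}
\cC_{013}(j_1b,j_3b')\approx\cB(\V-,b')\otimes_{\cA}\cB(b,\V-).
\end{equation}

The right side of \eqref{eq:second} is the bimodule that represents $\V_!\V^*$. By \eqref{eq:first} it is a shift of the diagonal. So $\V_!\V^*$ is an equivalence, and $\V^*$ is fully faithful by Lemma \ref{lem:comonad}.

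In particular, a $\cB$-module that vanishes on the image of $\V$ is zero. That image is therefore a set of compact generators of the module category, and so it split-generates $\cB$ \cite[Lemma 2.2]{Ne}.
\end{proof}

\section{Sphericality}\label{sec:spherical}

\subsection{Twists and cotwists}
Let $\imath\colon\cA\to\cB$ be a functor with left and right adjoints $\imath^L$ and $\imath^R$. The units and counits define its \emph{twist}, \emph{dual twist}, \emph{cotwist}, and \emph{dual cotwist}:
\begin{align*}
\bW&=\cone(\imath\imath^R\to\Id),&\bW'&=\fib(\Id\to\imath\imath^L),\\
\bM&=\fib(\Id\to\imath^R\imath),&\bM'&=\cone(\imath^L\imath\to\Id),
\end{align*}
where $\fib=\cone[-1]$. The functor $\imath$ is \emph{spherical} \cite{AL} if $\bW,\bW'$ are inverse equivalences and $\bM,\bM'$ are inverse equivalences.

\subsection{The two ends of a swap}

\begin{proof}[Proof of Theorem \ref{thm:A}]
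Present the sector as a Liouville manifold with stop $\g\sqcup\sigma$, and put $\cA=\W(\bar F)$ and $\cB=\W(\g\cup\sigma)$. Identify $\W(\g\cup\sigma^\pm)$ with $\cB$ along the short Reeb isotopies. Since $\phi$ avoids $\g\cup\sigma$, transport along $\phi$ identifies $\W(\g\cup\sigma\cup\sigma^+)$ with $\W(\g\cup\sigma^-\cup\sigma)$. Call this category $\cC$.

Let $j\colon\cA\to\cC$ be the Orlov functor of $\sigma$, and let $q\colon\cC\to\cB$ forget the moving stop. By Lemma \ref{lem:transport}, both functors are the same in the two descriptions of $\cC$, and $\imath:=\imath_\sigma\cong qj$. In the first description, let $k$ be the Orlov functor of the moving stop, let $r$ forget $\sigma$, and let $i$ be the inclusion of Proposition \ref{prop:double}. Define $k',r',i'$ in the same way using the second description. Lemma \ref{lem:transport} gives
\begin{equation}\label{eq:compare}
r'\cong\bW_\phi\,r,\qquad k\cong k'\,\bM_\phi.
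\end{equation}

The stop $\sigma$ is the lower of the two copies at the start of the swap, and the upper one at the end. Applying Proposition \ref{prop:double} at both ends shows that $j$ is fully faithful and has both adjoints. It also gives $i\dashv q\dashv i'$, with $qi\cong ri\cong\Id$ and $qi'\cong r'i'\cong\Id$, and
\begin{align}
jj^R&\to\Id\to ir,&iq&\to\Id\to kk^L,&k^Lj&\cong[1],\label{eq:start}\\
k'k'^R&\to\Id\to i'q,&i'r'&\to\Id\to jj^L,&j^Lk'&\cong[1].\label{eq:end}
\end{align}
Taking right adjoints in the last column gives $j^Rk\cong[-1]$ and $k'^Rj\cong[-1]$.

Thus $\imath\cong qj$ has adjoints $\imath^L=j^Li$ and $\imath^R=j^Ri'$. Each unit or counit of these composite adjunctions is a composite of two maps. One of the two is invertible, because $i$, $i'$, and $j$ are fully faithful. The other comes from a triangle in \eqref{eq:start} or \eqref{eq:end}. Using \eqref{eq:compare}, we obtain
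\begin{alignat*}{3}
\bW'&\cong q\,\fib(\Id\to jj^L)\,i&&\cong qi'\,r'i&&\cong\bW_\phi,\\
\bW&\cong q\,\cone(jj^R\to\Id)\,i'&&\cong qi\,ri'&&\cong\bW_\phi^{-1},\\
\bM'&\cong j^L\cone(iq\to\Id)\,j&&\cong j^Lk\,k^Lj&&\cong\bM_\phi[2],\\
\bM&\cong j^R\fib(\Id\to i'q)\,j&&\cong j^Rk'\,k'^Rj&&\cong\bM_\phi^{-1}[-2].
\end{alignat*}
So $\imath$ is spherical, with $\bW_\phi\cong\bW'$ and $\bM_\phi\cong\bM'[-2]$. The functors $\bW'$ and $\bM'$ depend only on $\imath$, which proves independence of $\phi$.
\end{proof}

\end{document}
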